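# Almost no finite relation algebra is representable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maddux, and Hirsch and Hodkinson, asked whether almost all finite relation algebras are representable. We show that almost none are: the representable proportion of the relation algebras with $n$ atoms is $\exp(-\Theta(\log^3 n))$. We also determine, up to a constant factor, the threshold for representability of a random relation algebra. In contrast, almost all finite relation algebras are qualitatively representable. Finally, finite relation algebras have no first-order convergence law. These results settle both problems posed in Koussas's paper *Finite relation algebras*.

## 1. Introduction

A relation algebra is *representable* if it is isomorphic to an algebra of binary relations under the Boolean operations, composition, converse and identity. Lyndon [9] found a nonrepresentable finite relation algebra. Hirsch and Hodkinson [3] proved that representability of finite relation algebras is undecidable. We study what happens for a typical finite algebra.

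Let $\mathrm{RA}_n$ be the number of isomorphism types of relation algebras with $n$ atoms, and let $\mathrm{RRA}_n$ be the number of representable ones. The question whether almost all finite relation algebras are representable appears in Maddux [11], in Hirsch and Hodkinson [4, Problem 20], and in Koussas [7, Problem 1].

### Previous results

The known results pointed towards a positive answer.

* Maddux [10] counted the finite integral relation algebras asymptotically. He proved that any finite set of equations valid in all representable algebras holds in almost all finite integral relation algebras.
* Koussas [7] proved that almost all finite nonassociative algebras are symmetric integral relation algebras. He also proved a 0–1 law for their atom structures. He asked whether almost all of these algebras are feebly, qualitatively or strongly representable (his Problem 1), and whether the algebras themselves satisfy a 0–1 law (his Problem 2).
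* A finite integral algebra with a flexible atom is representable (Comer [2], Maddux [10]). This gives $\mathrm{RRA}_n/\mathrm{RA}_n\ge 2^{-O(n^2)}$.
* Alm [1] introduced the random symmetric algebra $R(m,p)$. It has $m$ diversity atoms, and each diversity cycle is allowed independently with probability $p$. He showed that the expected number of flexible atoms is at least one when $1-p$ is at most about $2(\log m)/m^2$. He asked for a better bound, and suggested that almost all symmetric integral algebras should be representable.

To my knowledge, it was not known even that $\mathrm{RRA}_n/\mathrm{RA}_n$ stays away from $1$.

### New results

All logarithms are natural. "Whp" means with probability tending to $1$ as $m\to\infty$.

**Theorem A.** *There are constants $c,C>0$ such that, for all sufficiently large $n$,*
$$\exp(-C\log^3 n)\le \frac{\mathrm{RRA}_n}{\mathrm{RA}_n}\le \exp(-c\log^3 n).$$
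*The same holds for algebras with at most $n$ atoms, and with nonassociative algebras in the denominator.*

**Theorem B.** *Let $\lambda_m=(\log\log m)^2/\log m$ and $p=p(m)$.*

1. *If $1-p\ge 12000\,\lambda_m$, then whp $R(m,p)$ is not representable.*
2. *If $1-p\le \lambda_m/500$, then whp $R(m,p)$ is representable.*

For the weaker representations of Hirsch, Jackson and Kowalski [5], the answer is the opposite of Theorem A.

**Theorem C.** *Almost all relation algebras with $n$ atoms have a qualitative, and hence a feeble, representation on $O(n^3)$ points. The same holds for nonassociative algebras.*

**Theorem D.** *There is a first-order sentence in the language of relation algebras whose probability among the $n$-atom relation algebras tends to $1$ along odd $n$ and to $0$ along even $n$. The same holds for nonassociative algebras, and for $R(n-1,p)$ with fixed $0<p<1$.*

Theorems A and C answer the three parts of Koussas's Problem 1. Theorem D answers his Problem 2.

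The main step is the upper bound in Theorem A. In a representation, a point has a neighbour $y_a$ along each diversity atom $a$. The edge $y_ay_b$ must carry an atom below $a;b$. So a representation solves a colouring problem in which each edge has a random list of colours. An entropy argument shows that this problem is almost never solvable unless the allowed triples contain a complete box of side $\Omega(\log n)$. Such a box has probability $\exp(-\Omega(\log^3 n))$. Conversely, allowing all triples on $O(\log n)$ atoms makes a random algebra representable whp.

## 2. Preliminaries

We write $+$ for join, $;$ for composition and $1'$ for the identity. A *nonassociative algebra* satisfies the relation algebra axioms except possibly associativity. A *diversity atom* is an atom not below $1'$. See [4, 7] for background.

### The random model

Let $D$ be a set of size $m$. A *triple* $abc$ is a three-element multiset from $D$. There are $Q=\binom{m+2}{3}$ triples.

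A set $H$ of triples defines a nonassociative algebra $A(H)$. Its atoms are $D\cup\{1'\}$, its converse operation is the identity map, and for $a,b,c\in D$,
$$c\le a;b\iff abc\in H,\qquad\qquad 1'\le a;b\iff a=b.$$
Every finite symmetric nonassociative algebra in which $1'$ is an atom has this form.

Let $H(m,p)$ contain each triple independently with probability $p$, and put $R(m,p)=A(H(m,p))$. For fixed $p>0$, this algebra is whp associative [1]; see also [10].

### Representations and colourings

An *$H$-colouring* of a set $V$ is a map $\chi:\binom V2\to D$ such that $\chi(xy)\chi(yz)\chi(xz)\in H$ for all distinct $x,y,z$. Given one, put $\chi(xx)=1'$ and define
$$\theta(X)=\{(x,y)\in V^2:\chi(xy)\le X\}\qquad (X\in A(H)).$$

Suppose that every colour is used. Then $\theta$ is a Boolean embedding into the power set of $V^2$, it preserves identity and converse, and $\theta(X)\circ\theta(Y)\subseteq\theta(X;Y)$. Such a map is called a *feeble representation*. It is *qualitative* if, in addition, $X;Y$ is always the least $W$ with $\theta(X)\circ\theta(Y)\subseteq\theta(W)$ [5]. Checking on atoms gives two standard criteria.

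* The map $\theta$ is qualitative if every colour is used and every triple of $H$ occurs on some triangle.
* The map $\theta$ is a representation if every vertex meets every colour and the following holds:

 **(W)** whenever $x\ne y$, $\chi(xy)=c$ and $abc\in H$, some $z$ has $\chi(xz)=a$ and $\chi(zy)=b$.

### From the random model to isomorphism types

We need the enumeration of Maddux and Koussas with an explicit error term.

**Lemma 1.** *Let $\mathcal K$ be an isomorphism-closed class of nonassociative algebras. The number of isomorphism types in $\mathcal K$ with $n=m+1$ atoms is*
$$\frac{2^Q}{m!}\Big(\Pr[R(m,\tfrac12)\in\mathcal K]+O(m^22^{-m})\Big).$$

*Proof.* A finite nonassociative algebra is determined by its identity atoms, the converse involution $f$ on atoms, and the set of ordered triples $(a,b,c)$ of atoms with $c\le a;b$. This last set is a union of *cycles*
$$\{(a,b,c),\ (fa,c,b),\ (b,fc,fa),\ (fb,fa,fc),\ (fc,a,fb),\ (c,fb,a)\}.$$
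If there are $d$ diversity atoms, on which $f$ has $j$ transpositions, then exactly $\binom{d+2}3-jd$ cycles involve only diversity atoms ([10]; restated in [7]).

First consider algebras with $i\ge2$ identity atoms. A cycle involving an identity atom contains some $(a,u,b)$ with $u\le1'$, and it can be allowed only if $a=b$. So there are at most $n!\,2^{in}\,2^{\binom{n-i+2}3}$ isomorphism types of such algebras. Moreover,
$$Q-\binom{n-i+2}3=\sum_{l=n-i+2}^n\binom l2\ge\frac{i-1}{n-1}\binom{n+1}3\ge\frac{in^2}{12}.$$
Summing over $i\ge2$ gives $2^{Q-\Omega(n^2)}$ types, which the error term absorbs.

Now consider the members of $\mathcal K$ with atom set $D\cup\{1'\}$. By Burnside's lemma, they have $\frac1{m!}\sum_\pi\mathrm{Fix}(\pi)$ isomorphism types, where $\pi$ ranges over the permutations of $D$.

For $\pi=\mathrm{id}$, the symmetric algebras contribute $2^Q\Pr[R(m,\frac12)\in\mathcal K]$ to the sum. The others contribute at most $\sum_{j\ge1}m^{2j}2^{Q-jm}=O(m^22^{-m})\,2^Q$.

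Let $\pi\ne\mathrm{id}$, and fix an involution $f$ commuting with $\pi$. We claim that $\pi$ moves at least $(m-4)^2/6$ cycles.

* Suppose that $\pi a\notin\{a,fa\}$ for some $a$. Then $\pi$ moves the cycle of $(a,b,c)$ whenever $b,c\notin\{\pi a,f\pi a\}$, because that cycle does not involve $\pi a$.
* Otherwise $\pi$ preserves each $f$-orbit. Choose $a$ with $\pi a\ne a$, and take any $b,c$ such that $a,b,c$ lie in distinct $f$-orbits. The six members of the cycle list these orbits in six different orders. Hence $(\pi a,\pi b,\pi c)$ is not in the cycle.

Each case gives at least $(m-4)^2$ ordered triples, which proves the claim. Thus $\pi$ has at most $Q-(m-4)^2/12$ orbits on diversity cycles. Summing over $\pi$ and $f$ gives
$$\sum_{\pi\ne\mathrm{id}}\mathrm{Fix}(\pi)\le (m!)^2\,2^{Q-(m-4)^2/12},$$
which the error term also absorbs. ∎

In particular, $\mathrm{RA}_n\sim2^Q/m!$, and the same formula counts nonassociative algebras. The total number of algebras with fewer than $n$ atoms is smaller by a factor $2^{\Omega(n^2)}$. It therefore suffices to prove Theorems A, C and D in the random model.

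## 3. Colouring from random lists

Let $G$ be a set of triples from $D$, and let $1\le r\le m$. An *$r$-box* in $G$ consists of three $r$-element sets $B_1,B_2,B_3\subseteq D$, not necessarily disjoint, such that $abc\in G$ for all $(a,b,c)\in B_1\times B_2\times B_3$.

For a probability distribution $\mu$ on $D$, let
$$\eta(\mu)=1-\max_{|L|=r}\mu(L)$$
be the mass outside its $r$ most likely colours.

**Lemma 2.** *Suppose that $G$ has no $r$-box. If $a,b,c$ are independent with laws $\mu_1,\mu_2,\mu_3$, then*
$$\Pr[abc\notin G]\ge r^{-3}\,\eta(\mu_1)\,\eta(\mu_2)\,\eta(\mu_3).$$

*Proof.* Let $J=\lfloor m/r\rfloor$. List $D$ in order of nonincreasing $\mu_i$-mass. Cut the list into consecutive blocks $B^i_1,\dots,B^i_J$ of size $r$ and a possibly empty remainder $B^i_{J+1}$.

For $j\le J$ put $w^i_j=\mu_i(B^i_{j+1})$. Each colour in $B^i_j$ has mass at least $w^i_j/r$, and $\sum_{j\le J}w^i_j=\eta(\mu_i)$.

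The products $B^1_j\times B^2_{j'}\times B^3_{j''}$ with $j,j',j''\le J$ are pairwise disjoint. Each contains a point $(a,b,c)$ with $abc\notin G$, and this point has mass at least $r^{-3}w^1_jw^2_{j'}w^3_{j''}$. Sum over $j,j',j''$. ∎

**Proposition 3.** *Let $m\ge3$, $k\ge100$ and $0<\rho<1$. Suppose that $G$ has no $r$-box and that*
$$\rho^r>11\,r\,k^{-1/5}\sqrt{\log m}. \tag{1}$$
*Give each edge $e$ of the complete graph on $[k]=\{1,\dots,k\}$ a random list $Y_e\subseteq D$, omitting each colour from each list independently with probability $\rho$. Let $\mathcal E$ be the event that some $G$-colouring $\chi$ of $[k]$ has $\chi(e)\in Y_e$ for all $e$. Then $\Pr[\mathcal E]\le \exp(-k)$.*

Step 1 of the proof adapts the pinning, or correlation rounding, argument of Montanari [12] and of Raghavendra and Tan [13]; here we pin whole stars. Step 3 uses an estimate familiar from parallel repetition [14].

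We write $\mathrm{Ent}$ for entropy, $I$ for mutual information and $\mathrm{KL}$ for relative entropy. Besides the chain rule, we use three standard facts.

* **(K1)** If $P$ is supported on $S$, then $\mathrm{KL}(P\|P')\ge-\log P'(S)\ge1-P'(S)$.
* **(K2)** If $P$ has marginals $P_e$, then $\sum_e\mathrm{KL}(P_e\|\nu_e)\le\mathrm{KL}(P\,\|\bigotimes_e\nu_e)$.
* **(K3)** The total variation distance between $P$ and $P'$ is at most $\sqrt{\mathrm{KL}(P\|P')/2}$ (Pinsker's inequality).

*Proof.* Let $\nu$ be the law of one list, and let $\Pi$ be the product law of $Y=(Y_e)_e$. Suppose that $\Pi(\mathcal E)>\exp(-k)$.

Sample $Y$ from $\Pi$ conditioned on $\mathcal E$. Then choose $\chi$ uniformly among the $G$-colourings that respect $Y$. All expectations and information quantities below refer to this pair $(Y,\chi)$. Its law is invariant under permutations of $[k]$.

Put $T=\lceil k^{3/5}\rceil$. Then $T\le2k^{3/5}$ and $T+2\le k/2$.

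**Step 1: after conditioning on a few stars, the edges of a triangle are nearly independent.**

Let $Z_j$ record the colours of all edges meeting $[j]$, with $Z_0$ constant. Put $x=k-1$ and $y=k$. For $0\le j\le T$, the numbers $\mathrm{Ent}(\chi(xy)\mid Z_j)$ are nonincreasing and lie in $[0,\log m]$. So some $t<T$ satisfies
$$I(\chi(xy);Z_{t+1}\mid Z_t)\le\frac{\log m}T.$$

Fix this $t$. Write $Z=Z_t$ and $w=t+1$. Let $e_1=xy$, $e_2=wx$, $e_3=wy$, and $\chi_i=\chi(e_i)$. Since $Z_{t+1}$ determines $\chi_2$ and $\chi_3$,
$$I(\chi_1;\chi_2,\chi_3\mid Z)\le\frac{\log m}T.$$
Exchanging $w$ and $y$ only permutes the coordinates of $Z$. So the same bound holds for $I(\chi_2;\chi_1,\chi_3\mid Z)$, and hence for $I(\chi_2;\chi_3\mid Z)$.

Let $\mu$ be the conditional law of $(\chi_1,\chi_2,\chi_3)$ given $Z$, with marginals $\mu_1,\mu_2,\mu_3$. These laws are functions of $Z$. We have
$$\mathbb E\,\mathrm{KL}(\mu\,\|\,\mu_1\otimes\mu_2\otimes\mu_3)=I(\chi_1;\chi_2,\chi_3\mid Z)+I(\chi_2;\chi_3\mid Z)\le\frac{2\log m}T. \tag{2}$$

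**Step 2: one of the three edges is nearly confined to $r$ colours.**

Put $\eta_i=\eta(\mu_i)$. The law $\mu$ is supported on $\{(a,b,c):abc\in G\}$. By (K1) and Lemma 2,
$$\mathrm{KL}(\mu\,\|\,\mu_1\otimes\mu_2\otimes\mu_3)\ge r^{-3}\eta_1\eta_2\eta_3\ge r^{-3}\big(\min_i\eta_i\big)^3.$$
By (2) and Jensen's inequality,
$$\mathbb E\min_i\eta_i\le r\Big(\frac{2\log m}T\Big)^{1/3}\le2r\,k^{-1/5}\sqrt{\log m}. \tag{3}$$

**Step 3: each of the three lists nearly keeps its original law.**

At most $tk$ edges meet $[t]$, so $I(Y;Z)\le\mathrm{Ent}(Z)\le tk\log m$. Therefore
$$\mathbb E\,\mathrm{KL}\big(\mathrm{law}(Y\mid Z)\,\|\,\Pi\big)=\log\frac1{\Pi(\mathcal E)}+I(Y;Z)\le k+tk\log m\le2k^{8/5}\log m.$$

At least $k^2/8$ edges are disjoint from $[t]$. By symmetry, $\mathbb E\,\mathrm{KL}(\mathrm{law}(Y_e\mid Z)\|\nu)$ has the same value for all of them. By (K2), this value is at most $16k^{-2/5}\log m$.

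Let $d_i$ be the total variation distance between $\mathrm{law}(Y_{e_i}\mid Z)$ and $\nu$. By (K3) and Jensen's inequality,
$$\mathbb E\,d_i\le3k^{-1/5}\sqrt{\log m}. \tag{4}$$

**Step 4: the contradiction.**

Fix a value of $Z$, and let $L_i$ be an $r$-set of largest $\mu_i$-mass. A list with law $\nu$ misses $L_i$ with probability $\rho^r$. So, given $Z$, the list $Y_{e_i}$ misses $L_i$ with probability at least $\rho^r-d_i$. When it does, $\chi_i\notin L_i$. Thus $\eta_i\ge\rho^r-d_i$ for each $i$, and
$$\rho^r\le\min_i\eta_i+d_1+d_2+d_3.$$
Taking expectations and using (3) and (4) gives $\rho^r\le(2r+9)k^{-1/5}\sqrt{\log m}$. This contradicts (1). ∎

## 4. Nonrepresentability

**Lemma 4.** *If $A(H)$ is representable, then there is an $H$-colouring $\chi$ of the vertex set $D$ such that $a\,b\,\chi(ab)\in H$ for all distinct $a,b\in D$.*

*Proof.* Let $\theta$ be a representation, and let $x$ be a point of its base. For each $a\in D$ we have $1'\le a;a$, so there is $y_a$ with $(x,y_a)\in\theta(a)$.

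For $a\ne b$, the pair $(y_a,y_b)$ lies in $\theta(a;b)$. The element $a;b$ is a finite join of diversity atoms. So $(y_a,y_b)\in\theta(c)$ for a unique $c\in D$, and $abc\in H$. Put $\chi(ab)=c$. This is well defined because $\theta(c)$ is a symmetric relation.

For distinct $a,b,c$, the pair $(y_a,y_c)$ lies in both $\theta(\chi(ac))$ and $\theta(\chi(ab);\chi(bc))$. Hence $\chi(ac)\le\chi(ab);\chi(bc)$, and $\chi$ is an $H$-colouring. ∎

In Lemma 4, the same set $H$ supplies both the lists and the triangle constraints. The next proof separates these two roles.

**Proposition 5.** *The following holds for all sufficiently large $m$. If $0<q\le1$ and $s$ is a positive integer with $(q/4)^{3s}\ge m^{-1/10}$, then*
$$\Pr[R(m,1-q)\text{ is representable}]\le m^{3s}\exp(-qs^3/4)+\exp(-m).$$

*Proof.* Put $\rho=q/4$ and $r=3s$. The hypothesis implies $r\le\log m$. So (1) holds with $k=m$ once $m$ exceeds an absolute constant.

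Give each triple $\tau$ four bits $\xi^0_\tau,\dots,\xi^3_\tau$. All bits are independent, and each equals $0$ with probability $\rho$. Let $H^*$ consist of the triples whose four bits equal $1$. Since $(1-\rho)^4\ge1-q$, we can obtain $H=H(m,1-q)$ as a subset of $H^*$ by independent deletions.

Let $G=\{\tau:\xi^0_\tau=1\}$. For each triple $\tau$, there are at most three pairs $(\{a,b\},c)$ with $a\ne b$ and $abc=\tau$. Assign distinct bits among $\xi^1_\tau,\xi^2_\tau,\xi^3_\tau$ to these pairs. Put $c$ in the list $Y_{ab}$ exactly when the bit assigned to $(\{a,b\},c)$ equals $1$. These lists have the law required in Proposition 3, and they are independent of $G$.

If $A(H)$ is representable, then the colouring from Lemma 4 is a $G$-colouring that respects the lists. Conditional on any $G$ without an $r$-box, Proposition 3 shows that such a colouring exists with probability at most $\exp(-m)$.

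Finally, from the three sides of an $r$-box we can choose pairwise disjoint subsets of size $s$. They span $s^3$ distinct triples. So $G$ contains an $r$-box with probability at most $m^{3s}(1-\rho)^{s^3}\le m^{3s}\exp(-qs^3/4)$. ∎

**Proof of the upper bound in Theorem A.** Take $q=1/2$ and $s=\lfloor\log m/(30\log8)\rfloor$. Proposition 5 bounds the probability of representability by
$$\exp(3s\log m-s^3/8)+\exp(-m)=\exp(-\Omega(\log^3m)).$$
Now apply Lemma 1. ∎

**Proof of Theorem B(1).** Let $q=1-p\ge12000\lambda_m$. For large $m$ we have $\log(4/q)\le\log\log m$. So Proposition 5 applies with $s=\lfloor\log m/(30\log\log m)\rfloor$. Since $qs^2/4\ge(10/3-o(1))\log m$, its bound tends to $0$. ∎

**Remark.** The obstruction needs only $m^{o(1)}$ points. For $q=1/2$, run the same proof with $s=\lceil6\sqrt{\log m}\rceil$ and $k=\lceil\exp(200\sqrt{\log m})\rceil$. It shows that whp the colouring in Lemma 4 does not exist even on a prescribed set of $k$ vertices.

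## 5. Representability from flexible sets

Call $S\subseteq D$ *flexible* for $H$ if it has the following two properties.

* **(F1)** Every triple from $S$ belongs to $H$.
* **(F2)** For all $a_1,b_1,\dots,a_4,b_4\in D$, some $u\in S$ satisfies $a_ib_iu\in H$ for $i=1,2,3,4$.

A singleton is flexible exactly when its element is a flexible atom. So the next lemma extends the flexible atom theorem [2, 10] for symmetric algebras.

**Lemma 6.** *If $H$ has a flexible set $S$, then $A(H)$ is representable.*

*Proof.* Call an $H$-colouring of $[N]$ *sparse* if each vertex is joined to at most two smaller vertices by colours outside $S$.

Let $\chi$ be sparse, let $x\ne y$ with $\chi(xy)=c$, and let $abc\in H$. We add the vertex $z=N+1$, with $\chi(xz)=a$ and $\chi(yz)=b$. Treat the vertices $w\in[N]\setminus\{x,y\}$ in increasing order. Choose $\chi(wz)=u\in S$ so that $H$ contains:

* the triples $a\,\chi(xw)\,u$ and $b\,\chi(yw)\,u$;
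* the triple $\chi(w'z)\,\chi(w'w)\,u$, for each $w'<w$ with $w'\notin\{x,y\}$ and $\chi(w'w)\notin S$.

There are at most four conditions, so (F2) supplies $u$.

The triangle $xyz$ has colours $abc\in H$. Every other new triangle is either covered by the conditions above, or has all three colours in $S$ and is covered by (F1). The new colouring is sparse, since only $xz$ and $yz$ can receive colours outside $S$.

Start with a single edge and repeat this step. Each stage creates finitely many new demands $(x,y,a,b)$, so we can schedule the steps to meet every demand eventually. The union is an $H$-colouring satisfying (W).

Every vertex $x$ lies on an edge, say of colour $c$. Given $a\in D$, (F2) gives $b$ with $abc\in H$, and (W) then gives an edge of colour $a$ at $x$. So the colouring defines a representation. ∎

**Proof of the lower bound in Theorem A.** Let $H=H(m,\frac12)$. Fix $S\subseteq D$ of size $s=\lceil144\log m\rceil$. Property (F1) has probability $2^{-\binom{s+2}3}$. Condition on it.

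Fix a tuple $(a_1,b_1,\dots,a_4,b_4)$. Each $u\in S$ outside the tuple satisfies the four conditions in (F2) with probability at least $1/16$. Different such $u$ involve disjoint sets of triples, so these events are independent. Hence (F2) fails with conditional probability at most
$$m^8\exp(-(s-8)/16)=O(1/m).$$
By Lemma 6,
$$\Pr[R(m,\tfrac12)\text{ is representable}]\ge(1-o(1))\,2^{-\binom{s+2}3}=\exp(-O(\log^3m)).$$
This dominates the error term in Lemma 1, so Theorem A follows. ∎

**Proof of Theorem B(2).** Let $q=1-p\le\lambda_m/500$ and $s=\lceil10\log m/\log\log m\rceil$.

We build $S$ by testing the atoms in a fixed order, starting with $S=\varnothing$. To test $v$, expose one at a time the triples from $S\cup\{v\}$ that contain $v$. At the first triple missing from $H$, stop and reject $v$. If none is missing, add $v$ to $S$. End the process when $|S|=s$.

Each test involves at most $s^2$ triples, none exposed before. For large $m$, it succeeds with conditional probability at least
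$$(1-q)^{s^2}\ge\exp(-2qs^2)\ge m^{-1/2}.$$
So the process runs out of atoms with probability at most $s(1-m^{-1/2})^{\lfloor m/s\rfloor}=o(1)$.

Condition on the full history of a successful run. Then (F1) holds, and the unexposed triples are still independent with their original law. Every triple exposed as missing contains a rejected atom, and each rejected atom lies in exactly one such triple.

Fix a tuple $(a_1,b_1,\dots,a_4,b_4)$. Disregard the elements of $S$ that occur in it. Also disregard each other $u\in S$ for which some $a_ib_iu$ was exposed as missing. The rejected atom of such a triple occurs in the tuple. So there are at most eight such triples, and each determines its $u$.

At least $s-16$ elements of $S$ remain. They fail the conditions in (F2) independently, each with probability at most $4q\le(\log m)^{-1+o(1)}$. Thus (F2) fails with probability at most
$$m^8(4q)^{s-16}\le m^{-2+o(1)}.$$
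Now apply Lemma 6. ∎

## 6. Qualitative representations

**Proof of Theorem C.** We take one triangle for each triple of $H=H(m,\frac12)$, and colour the edges between these triangles from a small palette.

Since $1-(3/4)^2\le1/2$, we may assume that $H\supseteq H_1\cup H_2$, where $H_1,H_2$ are independent copies of $H(m,\frac14)$. Put
$$t=\lceil(\log m)^{3/5}\rceil,\qquad s=\lceil(\log m)^{1/10}\rceil,\qquad\varepsilon=4^{-18}/20.$$

**Step 1: the palette.** Whp there are pairwise disjoint $s$-sets $S_{ij}\subseteq D$, for $1\le i\le j\le t$, with the following property. Writing $S_{ji}=S_{ij}$, for all $i,j,l\in[t]$, not necessarily distinct,
$$uvw\in H_1\quad\text{whenever }u\in S_{ij},\ v\in S_{jl},\ w\in S_{il}. \tag{5}$$

To see this, fill the at most $t^2s$ places one at a time, always testing a new atom. A candidate $u$ for $S_{ij}$ is accepted if $H_1$ contains every triple required by (5) that involves $u$ and otherwise only atoms already accepted. There are at most $ts^2$ such triples, and none has been exposed before.

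So each candidate is accepted with conditional probability at least $4^{-ts^2}=m^{-o(1)}$. We can allow $\lfloor m/(t^2s)\rfloor=m^{1-o(1)}$ candidates for each place. Whp all places are filled. Fix the resulting sets, which depend only on $H_1$.

**Step 2: every atom fits most pairs of indices.** For $a\in D$ and distinct $i,j\in[t]$, say that $a$ *fits* $\{i,j\}$ if, for all $l\in[t]$, $U\subseteq S_{il}$ and $U'\subseteq S_{jl}$,
$$\Big|\,\#\{(u,v)\in U\times U':auv\in H_2\}-\tfrac14|U||U'|\,\Big|\le\varepsilon s^2. \tag{6}$$

Fix $a$. The sets $S_{il}$ and $S_{jl}$ are disjoint, and distinct pairs $\{u,v\}$ give distinct triples $auv$. By Hoeffding's inequality, $a$ fails to fit $\{i,j\}$ with probability at most $2t\,4^s\exp(-2\varepsilon^2s^2)$. For large $m$, this is at most $2^{-6}$.

A pair $\{u,v\}$ with $u\in S_{il}$ and $v\in S_{jl}$ determines $\{i,j\}$: these are the indices occurring an odd number of times in $i,l,j,l$. So the $N=\binom t2$ events "$a$ fits $\{i,j\}$" are independent. At least $N/3$ of them fail with probability at most $2^N2^{-2N}=o(1/m)$.

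Thus whp every atom fits more than two thirds of the pairs. Assume this from now on. By (6), every atom then occurs in some triple of $H$.

**Step 3: assigning types.** Take vertex-disjoint triangles, one coloured by each triple of $H$. Give the three vertices of each triangle distinct *types* in $[t]$, so that the colour of each edge fits the pair of types of its ends. This is possible because a uniformly random choice of three distinct types fails on each edge with probability less than $1/3$.

**Step 4: joining two triangles.** Consider triangles $x_1x_2x_3$ and $y_1y_2y_3$, with types $i_1,i_2,i_3$ and $j_1,j_2,j_3$. Colour the nine edges $x_\alpha y_\beta$ with independent uniform elements $u_{\alpha\beta}\in S_{i_\alpha j_\beta}$. We want the eighteen conditions
$$\chi(x_\alpha x_{\alpha'})\,u_{\alpha\beta}\,u_{\alpha'\beta}\in H_2\quad(\alpha<\alpha'),\qquad\quad \chi(y_\beta y_{\beta'})\,u_{\alpha\beta}\,u_{\alpha\beta'}\in H_2\quad(\beta<\beta').$$
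Each condition involves a different pair of the nine variables.

We use the usual proof of the counting lemma, as in [8]. In the expectation of the product of the eighteen indicators, replace the indicators by $1/4$ one at a time.

When replacing the indicator for variables $u,v$, fix the other seven variables. The remaining factors then have the form $g(u)h(v)$, where $g$ and $h$ take values in $[0,1]$. The change in expectation is bilinear in $g$ and $h$, so its absolute value is largest when both are indicator functions. By (6), it is at most $\varepsilon$.

All eighteen conditions therefore hold with probability at least $4^{-18}-18\varepsilon>0$. Fix a successful choice for every pair of the original triangles.

A triangle meeting exactly two of the original triangles now has its colours in $H_2$. A triangle meeting three has its colours in $H_1$, by (5). We have obtained an $H$-colouring on $3|H|=O(m^3)$ vertices that uses every colour and every triple of $H$. It defines a qualitative representation, and Lemma 1 completes the proof. ∎

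## 7. Failure of the 0–1 law

A quantifier over a finite algebra ranges over sets of atoms. We can therefore follow the idea of Kaufmann and Shelah [6], and define a linear order in a random structure from set parameters.

**Proof of Theorem D.** Fix $0<p<1$ and let $H=H(m,p)$. Put $\gamma=\min(p,1-p)$ and $k=\lfloor(\log m)^{2/3}\rfloor$. Fix distinct atoms $b_1,\dots,b_k\in D$. Whp the following two statements hold.

1. For each $i\le k$, there is $x_i\in D$ such that $b_j\le x_i;x_i$ exactly when $j\le i$.
2. For all distinct $a,a'\in D$, there are $i,j$ such that exactly one of $a,a'$ lies below $b_i;b_j$.

For the first, the candidates outside $\{b_1,\dots,b_k\}$ succeed independently. So the failure probability is at most $k(1-\gamma^k)^{m-k}=o(1)$.

For the second, use only pairs of distinct $b_i,b_j\notin\{a,a'\}$. The failure probability is at most $m^2(1-2p(1-p))^{\binom{k-2}2}=o(1)$.

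Now let $B$ and $X$ be parameters ranging over the algebra. For atoms $b,b'\le B$, write $b\prec b'$ if some atom $x\le X$ has $b\le x;x$ and $b'\not\le x;x$. For diversity atoms $a,a'$, write $a\lhd a'$ if there is a pair $(b,b')$ of atoms below $B$ such that:

* $a\not\le b;b'$ and $a'\le b;b'$;
* $a\le d;d'\iff a'\le d;d'$ for every $\prec$-lexicographically earlier pair $(d,d')$ of atoms below $B$.

Both definitions are first-order in $B$ and $X$. Suppose that statements 1 and 2 hold, and take $B=b_1+\dots+b_k$ and $X=x_1+\dots+x_k$. Then $b_i\prec b_j$ exactly when $i<j$, and $\lhd$ is a strict linear order on $D$.

Let $\sigma$ say that there exist $B,X,W$ such that:

* $\lhd$ is a strict linear order on the diversity atoms;
* the first diversity atom lies below $W$, and the last does not;
* exactly one of any two consecutive diversity atoms lies below $W$.

If $m$ is odd, then $\sigma$ fails in every $A(H)$. If $m$ is even, then $\sigma$ holds whp in $R(m,p)$. Lemma 1 transfers the case $p=1/2$ to relation algebras and nonassociative algebras with $n=m+1$ atoms. ∎

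## 8. Open questions

1. Does $\log(\mathrm{RRA}_n/\mathrm{RA}_n)/\log^3n$ converge, and if so to what?
2. Lemma 6 gives infinite representations. Is the proportion of algebras representable on a finite set also $\exp(-\Theta(\log^3n))$?
3. Lemma 4 uses the preservation of joins. Are almost all finite relation algebras weakly representable, where joins and complements need not be preserved?
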